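\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{que}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\title{Surfaces with $p_g=q=0$ without exceptional collections\\ of line bundles of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that a simply connected surface of general type with $p_g=q=0$ can fail to have an exceptional collection of line bundles of maximal length, and that the failure can persist on all its birational models. This happens for any simply connected numerical Godeaux surface containing an $E_8$ configuration of $(-2)$-curves; such a surface was recently constructed by Szab\'o. Thus a question of Lee and Shabalin has a negative answer for surfaces of general type, where, by a theorem of Vial, there is no numerical obstruction.

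The birational statement comes from a structure theorem: on a surface of positive Kodaira dimension, every exceptional collection of line bundles of maximal length is obtained by augmentations from a collection on the minimal model. The assumption on the Kodaira dimension is sharp. We prove that every Enriques surface acquires such a collection after the blow-up of one general point.
\end{abstract}

\section{Introduction}

Exceptional collections are the basic tool for decomposing derived categories of coherent sheaves. On a smooth complex projective surface $X$ with $p_g=q=0$ every line bundle is exceptional, and the length of an exceptional collection is at most $\rho(X)+2$, where $\rho$ is the Picard number. Collections of this length are said to be of \emph{maximal length}. On rational surfaces, collections of line bundles of maximal length always exist \cite{HP}. Since the work \cite{BBS} on the classical Godeaux surface they have also been found on many surfaces of general type: on Burniat surfaces \cite{AO}, on the Beauville surface \cite{GS}, on Barlow surfaces \cite{BBKS}, on some fake quadrics \cite{LS} and on several other families \cite{Cou}. Their orthogonal complements were the first quasi-phantom categories, and they led to the first phantoms \cite{GO}, \cite{BBKS}.

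In view of such examples Lee and Shabalin \cite[\S1]{LS} asked whether a surface with $p_g=q=0$ has an exceptional collection of maximal length and, in particular, whether there is one consisting of line bundles. The numerical side of this question was settled by Vial \cite{Vial}. He found numerical obstructions for minimal Enriques surfaces and for most minimal elliptic surfaces. He also proved that there are none for two large classes: \emph{surfaces of general type} and \emph{non-minimal surfaces}. As far as we know, all results obtained so far in these two classes are existence results. In particular, Cho \cite{Cho} showed that there is an Enriques surface whose blow-up at a general point carries an exceptional collection of $13$ line bundles. This suggests that a collection might always appear after sufficiently many blow-ups.

Here we show that for line bundles the answer is negative in both classes. First we prove that in Kodaira dimension $\kappa\ge 1$ blowing up never helps: each exceptional collection of line bundles of maximal length comes from the minimal model by the augmentations of Hille and Perling (Theorem \ref{T:descent}). This gives infinitely many deformation types of simply connected elliptic surfaces on which numerical collections exist, but none of them is realized by an exceptional collection of line bundles (Proposition \ref{P:elliptic}). Then we prove that a numerical Godeaux surface with torsion free Picard group and with an $E_8$ configuration of $(-2)$-curves has no such collection, and neither has any surface birational to it (Theorem \ref{T:godeaux}). The existence of a simply connected surface of this kind is a recent computer-assisted result of Szab\'o \cite{Sz}; no other statement of the paper depends on it. Finally, we extend Cho's theorem to \emph{all} Enriques surfaces, including the nodal ones (Theorem \ref{T:enriques}). So Enriques surfaces are exactly the minimal surfaces which have no exceptional collection of line bundles of maximal length, but have a blow-up with one.

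Our non-existence results concern line bundles only. The corresponding problems for arbitrary exceptional objects are not settled here; they are formulated at the end of the paper.

\bigskip

Section 2 recalls the language of toric systems. It ends with a criterion which produces a term of square $-1$ orthogonal to a given part of the canonical class.

In Section 3 we apply this criterion to the decomposition of the canonical class of a blown-up surface, and reduce the existence problem to minimal surfaces.

Section 4 treats, in turn, elliptic surfaces, Godeaux surfaces and Enriques surfaces.

\section{Survey on toric systems}

In this section we collect the facts on toric systems needed below. They were introduced by Hille and Perling \cite{HP} for rational surfaces; for other surfaces see \cite{Per}, \cite{Vial}.

All surfaces are smooth, connected and projective over $\mathbb C$, and have $p_g=q=0$. We identify line bundles with divisor classes, write $\equiv$ for numerical equivalence, and put $\Num(X)=\Pic(X)/\!\equiv$. Let $K=K_X$ and $N=\rho(X)+2$. The formulas of Noether and Riemann--Roch read
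$$
K^2=12-N,\qquad \chi(D)=1+\tfrac12 D\cdot(D-K).
$$
In particular, $D^2$ and $K\cdot D$ have the same parity, and
\begin{equation}\label{E:RR}
\chi(D+D')=\chi(D)+\chi(D')-1+D\cdot D',\qquad \chi(-D)=\chi(D)+K\cdot D.
\end{equation}
A class $D$ is \emph{acyclic} if $H^i(X,D)=0$ for all $i$. By Serre duality $D$ is acyclic if and only if $K-D$ is. A sequence of line bundles $(L_1,\dots,L_m)$ is an \emph{exceptional collection} if $L_i-L_j$ is acyclic for all $i<j$. It is \emph{numerically exceptional} if $\chi(L_i-L_j)=0$ for all $i<j$.

Given a cyclic sequence $(A_i)_{i\in\Z/N}$, we call a set $I$ of cyclically consecutive indices with $1\le |I|\le N-1$ an \emph{arc}, and we put $A_I=\sum_{i\in I}A_i$.

\begin{defin}
An \emph{exceptional toric system} on $X$ is a cyclic sequence of $N=\rho(X)+2$ classes $A_i\in\Pic(X)$ such that $\sum A_i=-K$ and $-A_I$ is acyclic for each arc $I$.
\end{defin}

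\begin{rem}\label{R:dictionary}
If $\sum A_i=-K$ and $I,J$ are complementary arcs, then $-A_I$ and $-A_J$ are Serre dual. So it is enough to test the arcs which avoid one fixed index. Hence the formulas
$$
A_i=L_{i+1}-L_i\quad (1\le i<N),\qquad A_N=L_1-L_N-K
$$
identify exceptional toric systems with exceptional collections of line bundles of maximal length, taken up to a common twist. A cyclic shift of an exceptional toric system is again such a system.
\end{rem}

We will also need the numerical notion in lattices that do not come from a surface.

\begin{defin}
Let $\Lambda$ be an integral lattice of signature $(1,N-3)$, $N\ge3$. A \emph{toric system} in $\Lambda$ is a cyclic sequence $(A_i)_{i\in\Z/N}$ of vectors such that
$$
A_i\cdot A_{i+1}=1,\qquad A_i\cdot A_j=0\quad\mbox{for } j\ne i,\,i\pm1,
$$
and such that the \emph{canonical vector} $K=-\sum A_i$ satisfies $K^2=12-N$.
\end{defin}

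For every toric system we have
\begin{equation}\label{E:adj}
K\cdot A_i=-2-A_i^2 .
\end{equation}

\begin{lem}
The image in $\Num(X)$ of an exceptional toric system is a toric system with canonical vector $K_X$.
\end{lem}

\begin{proof}
Let $i+1\le j\le i+N-2$. The classes $-A_i$, $-(A_{i+1}+\dots+A_j)$ and their sum are acyclic. So $A_i\cdot(A_{i+1}+\dots+A_j)=1$ by \eqref{E:RR}. Subtracting these equalities for consecutive $j$ gives the required intersection numbers.
\end{proof}

The next proposition is due to Hille and Perling. We reproduce their argument to make it clear that only the lattice is used.

\begin{prop}\label{P:toric}
Let $(A_i)$ be a toric system in $\Lambda$. Then there are a smooth projective toric surface $T$, with cyclically ordered invariant curves $D_1,\dots,D_N$, and an isometry $\Lambda\simeq\Pic(T)$ sending $A_i$ to $D_i$ and $K$ to $K_T$. In particular, if $N\ge5$, then $A_i^2=-1$ for some $i$.
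\end{prop}

\begin{proof}
The matrix $(A_a\cdot A_{b+1})$, where $a$ and $b$ run over the same $N-2$ consecutive indices, is triangular with units on the diagonal. As $\Lambda$ has rank $N-2$, any $N-2$ consecutive terms form a basis of $\Lambda$.

Let $M\simeq\Z^2$ be the kernel of the map $\Z^N\to\Lambda$ defined by the $A_i$, and let $u_i\in M^*$ be the $i$-th coordinate function. By the above, $(u_i,u_{i+1})$ is a basis of $M^*$ for each $i$. Intersecting a relation from $M$ with $A_i$ we get
$$
u_{i-1}+A_i^2\,u_i+u_{i+1}=0 .
$$
So all these bases have the same orientation, and the vectors $u_i$ turn $w\ge1$ times around the origin. For any cyclic sequence of vectors with these properties one has $\sum A_i^2=12w-3N$ (see \cite{PRV}, \cite{HM}). Hence $K^2=\sum A_i^2+2N=12w-N$, and $w=1$.

Thus the $u_i$ span the rays of a smooth complete fan. For the corresponding surface $\Pic(T)=\Z^N/M=\Lambda$ and $D_i\cdot D_j=A_i\cdot A_j$. The last assertion holds because a smooth projective toric surface with at least five rays contains an invariant $(-1)$-curve \cite[\S2.5]{Ful}.
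\end{proof}

We can now prove the criterion announced in the introduction.

\begin{prop}\label{P:key}
Let $(A_i)$ be a toric system in $\Lambda$. Assume that $K=P+Y$, where $P,Y\in\Lambda$ and
$$
P\ne0,\qquad P^2\ge0,\qquad P\cdot Y=0,\qquad Y^2<0 .
$$
Assume also that $P\cdot A_i\le0$ whenever $Y\cdot A_i<0$. Then there is an index $i$ such that
$$
A_i^2=-1,\qquad P\cdot A_i=0,\qquad Y\cdot A_i=-1 .
$$
\end{prop}

\begin{proof}
We regard $P$ and $Y$ as divisor classes on the surface $T$ from Proposition \ref{P:toric}. Since $Y^2<0$, the class $Y$ is not nef, so $Y\cdot D_i<0$ for some invariant curve $D_i$. Then $P\cdot D_i\le0$ by assumption. Hence $K_T\cdot D_i<0$, i.e. $D_i^2\ge-1$.

Suppose that $D_i^2\ge0$. Then $D_i$ is nef, so $Y$ is not effective on $T$. But $\chi(T,Y)=1-\frac12Y\cdot P=1$, and therefore $K_T-Y=P$ is effective on $T$. It follows that $P\cdot D_i=0$. By the Hodge index theorem two non-zero orthogonal classes of non-negative square are proportional. So $Y\cdot P=0$ gives $Y\cdot D_i=0$, a contradiction.

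Thus $D_i^2=-1$ and $P\cdot D_i+Y\cdot D_i=-1$. The first summand is a non-positive integer and the second one is a negative integer, which proves the proposition.
\end{proof}

\section{Augmentations and minimal models}

In this section we describe exceptional toric systems on non-minimal surfaces of positive Kodaira dimension. The cohomological input is the following elementary lemma, which will be used again for Godeaux surfaces.

\begin{lem}\label{L:effective}
Let $D$ be acyclic and let $C$ be effective. If $\chi(D+C)>0$, then $D+C$ is effective.
\end{lem}

\begin{proof}
We have $h^2(D+C)=h^0(K-D-C)\le h^0(K-D)=0$. So $h^0(D+C)\ge\chi(D+C)$.
\end{proof}

\begin{defin}[\cite{HP}]
An \emph{augmentation} of a cyclic sequence of divisor classes by a class $E$ is the replacement of two consecutive terms $A,A'$ by the three terms $A-E,\ E,\ A'-E$.
\end{defin}

The next lemma is well known for rational surfaces (see \cite{HP}, \cite{EL}).

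\begin{lem}\label{L:augment}
Let $\sigma:X\to X'$ be the blow-up of a point, with exceptional curve $E$. The exceptional toric systems on $X$ having $E$ as a term are exactly the augmentations by $E$ of the pull-backs of exceptional toric systems on $X'$.
\end{lem}

\begin{proof}
If $E$ is a term of an exceptional toric system, then its two neighbours have degree $1$ on $E$, and the remaining terms have degree $0$. So, after a cyclic shift, the system has the form
\begin{equation}\label{E:aug}
E,\quad \sigma^*A'_1-E,\quad \sigma^*A'_2,\quad\dots,\quad \sigma^*A'_{N-2},\quad \sigma^*A'_{N-1}-E
\end{equation}
with $A'_j\in\Pic(X')$. It remains to show that a sequence \eqref{E:aug} is an exceptional toric system if and only if $(A'_j)$ is.

The sum of \eqref{E:aug} is $-K_X$ if and only if $\sum A_j'=-K_{X'}$. By Remark \ref{R:dictionary} we need to test only the arcs avoiding the last term. On $X'$ this gives the classes $-A'_I$ with $I\subset\{1,\dots,N-2\}$. On $X$ it gives the class $-E$, the classes $-\sigma^*A'_I$ for $1\notin I$, the classes $E-\sigma^*A'_I$ for $1\in I$, and the classes $-\sigma^*A'_I$ for $1\in I$ (from the arcs beginning with $E$). The class $-E$ is acyclic. Both $-\sigma^*A'_I$ and $E-\sigma^*A'_I$ have the same cohomology as $-A'_I$, since $R\sigma_*\co_X=R\sigma_*\co_X(E)=\co_{X'}$.
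\end{proof}

\begin{thm}\label{T:descent}
Let $S$ be a minimal surface with $p_g=q=0$ and $\kappa(S)\ge1$. Let $f:X\to S$ be a composition of $n$ blow-ups, and let $E_1,\dots,E_n$ be the total transforms of the exceptional curves. Then every exceptional toric system on $X$ is obtained from the pull-back of an exceptional toric system on $S$ by successive augmentations by $E_1,\dots,E_n$, taken in some order.

In particular, $X$ has an exceptional collection of line bundles of maximal length if and only if $S$ has one.
\end{thm}

\begin{proof}
The second assertion follows from the first one and Lemma \ref{L:augment}. Let $(A_i)$ be an exceptional toric system on $X$, and let $n\ge1$.

{\it Step 1.} We may assume that $f$ is the blow-up of $n$ distinct points of $S$. Indeed, the ordered sequences of $n$ blow-ups of $S$ form a smooth projective family over an irreducible base. (The base for $n$ blow-ups is the total space of the family for $n-1$ blow-ups.) The Picard group of each fibre is $\Pic(S)\oplus\bigoplus\Z E_k$, and every element of this group comes from a line bundle on the total space. By semicontinuity the finitely many classes $-A_I$ are acyclic on a general fibre, which is a blow-up of distinct points. The conclusion of the theorem involves only this group and cohomology on $S$, so we can replace $X$ by a general fibre.

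Now each $E_k$ is a $(-1)$-curve. By Lemma \ref{L:augment} and induction on $n$, it is enough to show that $A_i=E_k$ for some $i$ and $k$.

\smallskip

{\it Step 2.} Let us show that some term has the form $E_k-f^*V$, where $V$ is effective (possibly zero) and $V^2=K_S\cdot V=0$.

Since $\chi(E_k)=1$, formula \eqref{E:RR} gives $\chi(E_k-A_i)=-E_k\cdot A_i$. So by Lemma \ref{L:effective}
\begin{equation}\label{E:eff}
E_k\cdot A_i<0\quad\Longrightarrow\quad E_k-A_i\ \mbox{ is effective},
\end{equation}
and consequently
\begin{equation}\label{E:nef}
E_k\cdot A_i<0\quad\Longrightarrow\quad f^*H\cdot A_i\le0\ \mbox{ for every nef class $H$ on $S$}.
\end{equation}
Put $P=f^*K_S$ and $Y=\sum E_k$. As $S$ is minimal and $\kappa(S)\ge1$, the class $K_S$ is nef and not numerically trivial. So Proposition \ref{P:key} applies, by \eqref{E:nef} with $H=K_S$. Let $A_i$ be the term which it provides, and write
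$$
A_i=\sum a_kE_k-f^*V,\qquad V\in\Pic(S).
$$
We have $K_S\cdot V=0$. Hence $V^2$ is even, and $V^2\le0$ by the Hodge index theorem. The equality $V^2-\sum a_k^2=-1$ then shows that $V^2=0$ and that exactly one $a_k$ is non-zero. From $Y\cdot A_i=-1$ we get $a_k=1$. Thus $A_i=E_k-f^*V$, and $V$ is effective by \eqref{E:eff}.

If $\kappa(S)=2$, then $K_S^2>0$, so $V\equiv0$. Being effective, $V$ is zero, and we are done.

\smallskip

{\it Step 3.} Let $\kappa(S)=1$. Then $K_S^2=0$ and $N=12+n$. Write $K_S\equiv d\varphi$, where $d\ge1$ and $\varphi\in\Num(S)$ is primitive. We denote the pull-back of $\varphi$ by the same letter. By the Hodge index theorem $V\equiv a\varphi$ for an integer $a\ge0$, and we must prove that $a=0$. To do this we contract the terms of square $-1$ numerically, whether or not they are classes of curves.

Let $c\ge1$ and $J\subset\{1,\dots,n\}$. We say that a toric system $(B_j)$ with $12+|J|$ terms in a sublattice $\Lambda\subset\Num(X)$ has \emph{type $(c,J)$} if
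\begin{enumerate}
\item $\Lambda$ contains $\varphi$ and all $E_l$ with $l\in J$;
\item the canonical vector is $c\varphi+\sum_{l\in J}E_l$;
\item the implication \eqref{E:nef} holds for all $B_j$ and all $E_l$ with $l\in J$.
\end{enumerate}
The given system has type $(d,\{1,\dots,n\})$.

Consider a system of type $(c,J)$ with $J\ne\emptyset$. Apply Proposition \ref{P:key} with $P=c\varphi$ and $Y=\sum_{l\in J}E_l$. The numerical computation of Step 2 shows that the resulting term is
$$
B_j=E_l-b\varphi,\qquad l\in J,\quad b\in\Z .
$$
Condition 3 with an ample $H$ gives $b\ge0$.

Given any term of this form, delete it and replace $B_{j\pm1}$ by $B_{j\pm1}+B_j$. All terms of the new sequence lie in the lattice $\Lambda\cap B_j^\perp$, and
$$
(B_{j-1}+B_j)\cdot(B_{j+1}+B_j)=0+1+1-1=1 .
$$
The other products of distinct terms do not change. The canonical vector decreases by $B_j$, so it becomes $(c+b)\varphi+\sum_{m\in J\setminus\{l\}}E_m$, of square $1-|J|$. Therefore the new sequence is a toric system in $\Lambda\cap B_j^\perp$. Conditions 1 and 3 hold for $J\setminus\{l\}$, because $B_j$ is orthogonal to $\varphi$ and to $E_m$ for $m\ne l$, and because $f^*H\cdot B_j\le0$ for nef $H$. So we have obtained a system of type $(c+b,J\setminus\{l\})$.

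Perform this operation $n$ times, starting with the term $E_k-a\varphi$. The result is a toric system with $12$ terms and with canonical vector $c\varphi$, where $c\ge d+a$. By Proposition \ref{P:toric} it has a term $B$ of square $-1$, and $c\,\varphi\cdot B=-1$ by \eqref{E:adj}. Hence $c=1$ and $a=0$. So the effective class $V$ is zero, and $A_i=E_k$.
\end{proof}

\begin{rem}
The device of moving the centres of the blow-ups and then contracting exceptional curves was used by Lin and Zhang \cite{LZ1}, \cite{LZ2}, who proved that a surface with a \emph{full} exceptional collection of line bundles is rational. They reduce to the case where the zero divisors of morphisms between the bundles have no components of negative canonical degree, and in that case they disprove fullness. Theorem \ref{T:descent} shows that for $\kappa\ge1$ the contractions can always be continued down to the minimal model.
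\end{rem}

\section{Examples}

By the previous section, to exclude a whole birational class of positive Kodaira dimension it is enough to exclude its minimal model. We compare the outcome with the following result of Vial \cite[Theorems 3.1 and 3.10]{Vial}.

\medskip

\emph{A surface with $p_g=q=0$ has a numerically exceptional collection of line bundles of maximal length, except in the following two cases: it is a minimal Enriques surface; or it is a minimal surface with $\kappa=1$ and the multiplicities of its multiple fibres are not $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$. In these two cases it has no such collection.}

\begin{prop}\label{P:elliptic}
Let $X$ be a surface with $\kappa(X)=1$, not necessarily minimal, which has an exceptional collection of line bundles of maximal length. Then the multiple fibres of its minimal model have multiplicities $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$.
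\end{prop}

\begin{proof}
By Theorem \ref{T:descent} the minimal model has such a collection too, and Vial's theorem applies to it.
\end{proof}

For example, let $2\le m_1<m_2$ be coprime, $(m_1,m_2)\ne(2,3)$, and let $X$ be any non-minimal surface birational to a Dolgachev surface with multiplicities $(m_1,m_2)$. Then $X$ is simply connected and has numerically exceptional collections of line bundles of maximal length, but none of them is exceptional. The pair $(2,3)$ has to be excluded, by the work of Cho and Lee \cite{CL}.

We pass to surfaces of general type. A \emph{numerical Godeaux surface} is a minimal surface of general type with $p_g=q=0$ and $K^2=1$. On such a surface $K^\perp\subset\Num(S)$ is the negative definite lattice $E_8$. The classes of canonical degree $0$ or $1$ with $\chi=0$ are the classes $C$ and $K+C$, where $C$ is a root of this lattice. This description was used in \cite{BBS} and \cite[\S4]{KZ} to find acyclic line bundles on Godeaux surfaces with torsion $\Z/5$. We use it in the opposite situation, where there is no torsion and every root is effective up to sign.

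\begin{thm}\label{T:godeaux}
Let $S$ be a numerical Godeaux surface satisfying the following conditions:
\begin{itemize}
\item[$(i)$] $\Pic(S)$ is torsion free;
\item[$(ii)$] $S$ contains eight $(-2)$-curves forming a configuration of type $E_8$.
\end{itemize}
Then no surface birational to $S$ has an exceptional collection of line bundles of maximal length.
\end{thm}

\noindent{\it Proof.} Every surface birational to $S$ is obtained from $S$ by blow-ups. So by Theorem \ref{T:descent} it suffices to consider $S$ itself. Here $\rho(S)=9$ and $N=11$.

\begin{claim}\label{C:roots}
If $C\in\Pic(S)$, $K\cdot C=0$ and $C^2=-2$, then $C$ or $-C$ is effective.
\end{claim}

\begin{proof}
The eight curves are orthogonal to $K$. Together with $K$ they span a unimodular lattice of rank $9$, which therefore equals $\Num(S)$. By $(i)$ we have $\Num(S)=\Pic(S)$. So the curves are simple roots of the root system of $K^\perp$, and each root is, up to sign, a non-negative integral combination of them.
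\end{proof}

\begin{claim}\label{C:between}
Let $(L_1,\dots,L_m)$ be an exceptional collection of line bundles on $S$. Assume that $C=L_m-L_1$ is effective and $K\cdot C=0$. Then $K\cdot L_j$ does not depend on $j$.
\end{claim}

\begin{proof}
Let $1<j<m$ and $t=K\cdot(L_j-L_1)=K\cdot(L_j-L_m)$. The classes $L_1-L_j$ and $L_j-L_m$ are acyclic. So \eqref{E:RR} gives
$$
\chi(L_m-L_j)=t,\qquad \chi(L_j-L_1)=-t .
$$
If $t>0$, then $L_m-L_j=(L_1-L_j)+C$ is effective by Lemma \ref{L:effective}. If $t<0$, the same lemma shows that $L_j-L_1=(L_j-L_m)+C$ is effective. In both cases we get an effective class of canonical degree $-|t|<0$. This is impossible, as $K$ is nef.
\end{proof}

Suppose now that $(A_1,\dots,A_{11})$ is an exceptional toric system on $S$. By Proposition \ref{P:toric}, after a cyclic shift we have $A_{11}^2=-1$, and then $K\cdot A_{11}=-1$ by \eqref{E:adj}. Let $(L_1,\dots,L_{11})$ be the exceptional collection corresponding to the shifted system. The class
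$$
C=L_{11}-L_1=-K-A_{11}
$$
satisfies $K\cdot C=-1+1=0$ and $C^2=1-2-1=-2$. The class $-C$ is acyclic, hence not effective. So $C$ is effective by Claim \ref{C:roots}.

By Claim \ref{C:between} we get $K\cdot A_j=0$, i.e. $A_j^2=-2$, for $j=1,\dots,10$. Thus the intersection matrix of these ten classes is minus the Cartan matrix of a chain with ten vertices, and its determinant is $11$. So the ten classes are linearly independent, which contradicts $\rho(S)=9$. \qed

\begin{rem}\label{R:szabo}
Szab\'o \cite[\S6 and \S6.1]{Sz} constructed, with the help of computer calculations, a simply connected numerical Godeaux surface $G(E_8)$ containing eight $(-2)$-curves in the configuration $E_8$. Its Picard group is $H^2(G(E_8),\Z)$, which is torsion free. So $G(E_8)$ is a simply connected minimal surface of general type with $p_g=q=0$ to which Theorem \ref{T:godeaux} applies.

This surface belongs to the family of Schreyer and Stenger, which also contains the Barlow surface (see \cite[\S\S1, 2]{Sz}). The latter does have an exceptional collection of $11$ line bundles \cite{BBKS}.
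\end{rem}

It remains to consider Kodaira dimension zero. Here Proposition \ref{P:key} does not apply, because the pull-back of $K_S$ is numerically trivial. Cho \cite{Cho}, answering a question of Vial, found an Enriques surface for which the conclusion of Theorem \ref{T:descent} fails. In fact it fails for all of them.

\begin{thm}\label{T:enriques}
Let $S$ be any Enriques surface. There is a non-empty open subset $U\subset S$ such that for each $p\in U$ the blow-up of $S$ at $p$ has an exceptional collection of $13$ line bundles.
\end{thm}

\noindent{\it Proof.} We use the following standard facts (see \cite{CD}). The class $K_S$ is the only non-zero numerically trivial class, and $\chi(D)=1+D^2/2$. Irreducible curves of negative square are $(-2)$-curves. Reflections in these curves move any class of positive square to a nef class, up to sign. A nef and big class has no higher cohomology, and a nef class of square zero which is primitive in $\Num(S)$ has $h^0=1$. The lattice $\Num(S)$ is even and unimodular of rank $10$. It contains vectors $f_1,\dots,f_{10},\Delta$ with
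$$
f_i^2=0,\qquad f_i\cdot f_j=1\ \ (i\ne j),\qquad 3\Delta=f_1+\dots+f_{10}.
$$

We have $\Delta^2=10$ and $\Delta\cdot f_i=3$. We may assume that $\Delta$ is nef and that $H\cdot f_1\ge\dots\ge H\cdot f_{10}$ for a fixed ample class $H$. The differences $f_a-f_b$ span a root lattice of type $A_9$ in $\Delta^\perp$. Both lattices have discriminant $10$, so they coincide. Hence every irreducible curve orthogonal to $\Delta$ has class $f_a-f_b$ with $a<b$.

The first claim is a form of the known construction of ten exceptional line bundles on $S$ (cf. \cite{Zube}, \cite{LNSZ}).

\begin{claim}\label{C:ten}
There are $F_i\in\Pic(S)$ with numerical classes $f_i$ such that $F_b-F_a$ is acyclic for all $a<b$.
\end{claim}

\begin{proof}
Join $a$ and $b$ by an edge if $f_a-f_b$ is the class of an irreducible curve. Distinct irreducible curves in the negative definite lattice $\Delta^\perp$ are linearly independent, so the resulting graph is a forest. Therefore we can choose the $F_i$ so that each of these curves is linearly equivalent to the corresponding $F_a-F_b$.

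Let $a<b$ be arbitrary. An effective divisor with numerical class $f_a-f_b$ consists of curves orthogonal to $\Delta$, so it is linearly equivalent to an integral combination of the $F_i$. As the $f_i$ are linearly independent, this combination is $F_a-F_b$. Hence $K_S+F_a-F_b$ is not effective, i.e. $h^2(F_b-F_a)=0$. Also $h^0(F_b-F_a)=0$, since this class is non-zero and has non-positive degree with respect to $H$. Finally, $\chi(F_b-F_a)=0$.
\end{proof}

Put $g=\Delta-f_1$. Then
$$
g^2=4,\qquad g\cdot\Delta=7,\qquad g\cdot f_1=3,\qquad g\cdot f_i=2\quad(i\ge2).
$$

\begin{claim}\label{C:bounds}
The class $g$ is nef. For a non-zero $y\in\Num(S)$ we have
$$
y^2<0\ \mbox{ if } g\cdot y\in\{0,1\},\qquad y^2\le0\ \mbox{ if } g\cdot y\in\{2,3\},\qquad y^2\le4\ \mbox{ if } g\cdot y\in\{4,5\}.
$$
\end{claim}

\begin{proof}
The class $g$ lies in the positive cone. If it is not nef, then $g\cdot R<0$ for a $(-2)$-curve $R$. We have $g\cdot(f_a-f_b)\ge0$ for $a<b$, so $\Delta\cdot R>0$. The reflected class $g'=g+(g\cdot R)R$ lies in the positive cone, has square $4$, and $0<\Delta\cdot g'\le6$. This contradicts the Hodge inequality $(\Delta\cdot g')^2\ge40$.

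The nine vectors $w_i=f_i-g/2$, $i\ge2$, are orthogonal to $g$ and to each other, and $w_i^2=-1$. So for $t=g\cdot y$ we have
$$
y^2=\frac{t^2}{4}-\sum_{i=2}^{10}(y\cdot w_i)^2 .
$$
If $t$ is odd, then $y\cdot w_i\in\frac12+\Z$, whence $y^2\le(t^2-9)/4$. If $t$ is even, we use that $y^2$ is even and at most $t^2/4$, with strict inequality for $t=0$.
\end{proof}

\begin{claim}\label{C:G}
There is $G\in\Pic(S)$ with numerical class $g$ such that $G-F_1$ is acyclic.
\end{claim}

\begin{proof}
We have $(g-f_1)^2=-2$ and $g\cdot(g-f_1)=1$. So both line bundles with numerical class $g-f_1$ have $\chi=h^2=0$, and it is enough to show that one of them is not effective. Suppose that both are effective. Removing the common part of the two divisors, we get non-zero effective divisors $C\equiv C'$ without common components. Then $C^2=C\cdot C'\ge0$ and $0\le g\cdot C\le1$, contrary to Claim \ref{C:bounds}.
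\end{proof}

We say that $M\in\Pic(S)$ is \emph{of the first kind} if $M^2=0$ and $g\cdot M\in\{2,3\}$, and \emph{of the second kind} if $M^2=4$ and $g\cdot M\in\{4,5\}$. Let $E$ be the exceptional curve of the blow-up $X$ of $S$ at $p$. We omit pull-backs from the notation.

\begin{claim}\label{C:jets}
If $M$ is of the first kind, then $M-E$ is acyclic for general $p$. If $M$ is of the second kind, then $M-2E$ is acyclic for general $p$.
\end{claim}

\begin{proof}
Since $g\cdot M>0$, we have $h^2(M)=0$, and $M$ is effective. Let us show that $h^0(M)=\chi(M)$.

If $M$ is not nef, take a $(-2)$-curve $R$ with $M\cdot R<0$. Then $h^0(M-R)=h^0(M)$ and
$$
(M-R)^2=M^2-2M\cdot R-2\ge M^2,\qquad 0\le g\cdot(M-R)\le g\cdot M .
$$
Moreover, $M-R\not\equiv0$, since $M^2\ne-2$. By Claim \ref{C:bounds}, $M-R$ is of the same kind as $M$. Its degree with respect to $H$ is smaller, so after finitely many such steps we may assume that $M$ is nef. A class of the first kind is primitive: otherwise it would be a multiple of a vector $y$ with $y^2=0$ and $g\cdot y=1$. So $h^0(M)=1$ for the first kind and $h^0(M)=3$ for the second kind, as required.

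Thus each class of either kind has $h^1=h^2=0$. For the first kind it remains to take $p$ outside the unique divisor in $|M|$.

Let $M$ be of the second kind. Suppose that the image of the map $S\dashrightarrow\PP^2$ given by $|M|$ is a curve. This curve is not a line, and $q=0$. So the moving part of $|M|$ has the form $cC$, where $c\ge2$ and $C$ moves in a linear pencil without fixed components. Then $C^2\ge0$ and $g\cdot C\le2$. By Claim \ref{C:bounds} the class $C$ is of the first kind, so $h^0(C)=1$, a contradiction. Hence the map is dominant, and it is defined and \'etale at a general point $p$. At such a point the evaluation map $H^0(M)\to M\otimes\co_S/\mathfrak m_p^2$ is an isomorphism, so $M-2E$ is acyclic.
\end{proof}

Consider the following $13$ line bundles on $X$:
\begin{equation}\label{E:coll}
G,\quad F_{10}+E,\ F_9+E,\ \dots,\ F_2+E,\quad 2E,\quad F_1,\quad F_1-G+2E .
\end{equation}
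The differences of an earlier and a later member of \eqref{E:coll} are as follows, where $2\le i\le10$.
\begin{itemize}
\item $F_j-F_i$ for $j>i$, and $F_i-F_1+E$. These are acyclic by Claim \ref{C:ten}, since adding $E$ to a pull-back does not change its cohomology.
\item $G-F_1$. It is acyclic by Claim \ref{C:G}.
\item $M-E$, where $M$ is $F_i$, $G-F_i$ or $G+F_i-F_1$. These $M$ have square $0$ and $g\cdot M=2,2,3$ respectively, so they are of the first kind.
\item $2E-F_1$. Its Serre dual is $(K_S+F_1)-E$, and $K_S+F_1$ is of the first kind.
\item $M-2E$, where $M$ is $G$ or $2G-F_1$. These $M$ have square $4$ and $g\cdot M=4,5$ respectively, so they are of the second kind.
\end{itemize}
By Claim \ref{C:jets}, the finitely many classes in the last three items are all acyclic for $p$ in a non-empty open subset of $S$. For such $p$ the collection \eqref{E:coll} is exceptional. \qed

\begin{rem}
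Numerically, \eqref{E:coll} comes from a standard collection on a rational conic bundle with $K^2=-1$, by an isometry which preserves $K$ and reverses the positive cone. An isometry of this sort underlies Krah's phantom \cite{Krah}. Since $CH_0(S)=\Z$ by \cite{BKL}, we have $K_0(X)\simeq\Z^{13}\oplus\Z/2$. So, as in Cho's example, the orthogonal complement of \eqref{E:coll} is a quasi-phantom with Grothendieck group $\Z/2$.
\end{rem}

Vial suggested in the introduction to \cite{Vial} that a surface with an exceptional collection of maximal length should have one consisting of line bundles. By Theorem \ref{T:godeaux} and Remark \ref{R:szabo}, either this fails for $G(E_8)$, or $G(E_8)$ is a surface of general type with $p_g=q=0$ that has no exceptional collection of maximal length at all. We do not know which alternative holds.

\begin{que}
Does the derived category of $G(E_8)$ contain an exceptional collection of $11$ objects{\rm ?}
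\end{que}

\begin{que}
For surfaces of positive Kodaira dimension, is the existence of an exceptional collection of maximal length consisting of arbitrary objects a birational invariant{\rm ?}
\end{que}

\end{document}
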